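\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Sharp bounds on the Green function of Orr-Sommerfeld equations, up to critical layers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Green function of the Orr-Sommerfeld problem on the half line with the exact exponential rates of its slow and fast modes, as conjectured by Grenier and Nguyen. The shear profile need not be monotone, concave or analytic. The bounds persist inside nondegenerate critical layers and close to the zeros of the Rayleigh Evans function, and they extend to arbitrarily large wave numbers.
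\end{abstract}

\section{Introduction}

This paper concerns the small viscosity limit of the Navier-Stokes equations above a wall, linearized at a shear flow $U_s=(U(z),0)$:
\begin{equation}
\partial_t v+U_s\cdot\nabla v+v\cdot\nabla U_s+\nabla p-\nu\Delta v=F,
\qquad \nabla\cdot v=0,\qquad v_{|z=0}=0 .
\end{equation}
All we ask of the real valued profile is that
\begin{equation}\label{hypU}
U\in C^3([0,\infty)),\qquad U',\,U'',\,U'''\in L^1(0,\infty).
\end{equation}
Thus $U$ has a limit $U_+$ at infinity, and $U'$ and $U''$ tend to zero there.

Let $\alpha\ne0$ be the horizontal wave number and $\lambda$ the Laplace variable, and write
$$
q(z)=\lambda+i\alpha U(z),\qquad \Delta_\alpha=\partial_z^2-\alpha^2 .
$$
The stream function of $v$ then obeys the Orr-Sommerfeld equation (see \cite{DR})
\begin{equation}\label{OS}
\OS(\phi):=q\Delta_\alpha\phi-q''\phi-\nu\Delta_\alpha^2\phi=f,
\qquad \phi(0)=\phi'(0)=\phi(\infty)=0 .
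\end{equation}
Its Green function $G(x,\cdot)$ is the solution with $f=\delta_x$. Two rates are attached to \eqref{OS}: the slow rate $|\alpha|$, and the fast rate
$$
\mu(z)=\sqrt{\alpha^2+q(z)/\nu},\qquad \Re\mu\ge0 .
$$
We set
$$
\Phi(x,z)=\Big|\int_x^z\Re\mu(y)\,dy\Big|,\qquad d=\inf_{z\ge0}|q(z)| .
$$
If $d>0$, the Rayleigh equation $q\Delta_\alpha\varphi=q''\varphi$ has a unique solution with $e^{|\alpha|z}\varphi(z)\to1$ at infinity, and $E=E(\alpha,\lambda)=\varphi(0)$ is the Evans function. If moreover $E\neq0$, we denote by $h(x,z)$ the Dirichlet Green function of $-\Delta_\alpha+q''/q$. The inviscid counterpart of $G$ is then $-h(x,z)/q(x)$.

Our starting point is the theorem of Grenier and Nguyen \cite{GN1}. For smooth, exponentially converging profiles and any $\theta_0<1$, it gives
\begin{equation}\label{GN}
|G(x,z)|\le \frac{C}{|\alpha|\,d}\,e^{-\theta_0|\alpha||x-z|}+\frac{C}{|\mu(x)|\,d}\,e^{-\theta_0\Phi(x,z)},
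\end{equation}
provided $d\ge\epsilon_0$, $|E|>\sigma_0$ and $|\alpha|\le\nu^{-\zeta}$, with $\epsilon_0,\sigma_0>0$ and $\zeta<1/2$ fixed. They work in the region $\Re\mu\ge|\alpha|$, and their construction is made for small $\nu$. They conjecture that one can take $\theta_0=1$. Semigroup bounds are derived from their theorem in \cite{GN2}, and the adjoint problem is studied in \cite{QR}.

For small $d$ a critical layer appears. Pointwise bounds in this regime are given in \cite{GN3} for strictly monotone analytic profiles, with some $\theta_0>0$ and in terms of a viscous Evans function. Long waves, which carry the instability of \cite{GGN}, are treated in \cite{GN4,BG}. Resolvent estimates in Lebesgue and Sobolev norms are available for Couette flow and for classes of monotone or concave flows \cite{AH1,AH2,CLWZ,CWZ,GMM}. In domains without a wall, \cite{Jia,BCJ} combine kernel bounds for Airy type operators with a limiting absorption principle, and \cite{BCJ} allows $U$ to have nondegenerate critical points. To our knowledge, the case $\theta_0=1$ of \eqref{GN} has remained open.

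We prove \eqref{GN} with $\theta_0=1$, and we relax the three restrictions on $d$, $E$ and $\alpha$. Given $0<\epsilon_0\le1$, consider the following two situations.
\begin{itemize}
\item[(A)] \emph{No critical layer:} $d\ge\epsilon_0$, and $\Re\mu(z)\ge|\alpha|$ for all $z$.
\item[(B)] \emph{Nondegenerate critical layers:} $\Re\lambda>0$, $|\alpha|\ge\epsilon_0$, and $|U'(z)|\ge\epsilon_0$ at every point where $|q(z)|<\epsilon_0$.
\end{itemize}
Case (A) is the setting of \cite{GN1}. In case (B), $d$ and $\Re\lambda$ may be arbitrarily small, there may be several critical layers, and one of them may touch the wall. For fixed $\alpha$ and suitable $\epsilon_0$, case (B) covers the half plane $\Re\lambda>0$ minus any given neighborhood of $\{-i\alpha U(z):U'(z)=0\}\cup\{-i\alpha U_+\}$.

Viscosity regularizes $|q|$ at the scale $\gamma=(\nu\alpha^2)^{1/3}$. Accordingly we define
\begin{equation}
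\begin{gathered}
D(z)=|q(z)|+\gamma,\qquad m(z)=\sqrt{\alpha^2+D(z)/\nu},\qquad d_\nu=d+\gamma,\\
L=\log(e+1/d_\nu),\qquad \eps=|\alpha|\sqrt{\nu/d_\nu}\le\gamma .
\end{gathered}
\end{equation}
Outside the critical layers, $m$ is comparable to $|\mu|$. We can now state the main theorem.

\begin{theorem}\label{th1}
Assume \eqref{hypU} and let $0<\epsilon_0\le1$. There are $\nu_0,\kappa_0,C_0>0$, depending only on $U$ and $\epsilon_0$, with the following property. Suppose that $0<\nu\le\nu_0$, that $0<\nu\alpha^2\le\kappa_0$, that {\rm(A)} or {\rm(B)} holds, and that
\begin{equation}\label{hypE}
|E|\ge C_0L^2\sqrt{\nu/d_\nu}.
\end{equation}
Then $G$ exists and is unique, and for all $x>0$ and $z\ge0$,
\begin{align}
|G(x,z)|&\le\frac{C_0}{|E|\,|\alpha|\,D(x)}\,e^{-|\alpha||x-z|},\label{m1}\\
|\partial_zG(x,z)|+\min(1,D(x))\,|\partial_xG(x,z)|&\le\frac{C_0L}{|E|\,D(x)}\,e^{-|\alpha||x-z|}.\label{m2}
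\end{align}
The vorticity satisfies
\begin{equation}\label{m3}
\begin{aligned}
|\Delta_\alpha G(x,z)|&\le\frac{C_0\,e^{-\Phi(x,z)}}{\nu\sqrt{m(x)m(z)}}
+\frac{C_0\,e^{-|\alpha||x-z|}}{|E|\,D(x)D(z)}\\
&\quad+\frac{C_0L}{|E|\,D(x)}\,\frac{m(0)^{3/2}}{m(z)^{1/2}}\,e^{-|\alpha|x-\Phi(0,z)} .
\end{aligned}
\end{equation}
Finally, with $\rho=1/q$ in case {\rm(A)}, and with $\rho$ the explicit regularization \eqref{defrho} of $1/q$ in case {\rm(B)},
\begin{equation}\label{m4}
|G(x,z)+\rho(x)h(x,z)|\le\frac{C_0\,\eps L^2}{|E|^2|\alpha|\,D(x)}\,e^{-|\alpha||x-z|}.
\end{equation}
\end{theorem}

Since $D\ge d$, the bound \eqref{m1} contains \eqref{GN} with $\theta_0=1$. In case (A), $L$ is bounded and \eqref{hypE} holds as soon as $|E|\ge C\nu^{1/2}$. In case (B) it holds as soon as $|E|\ge C\nu^{1/3}|\log\nu|^2$. Only the inviscid Evans function enters, and \eqref{m1} has no logarithmic loss in the critical layers.

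The last term of \eqref{m3} is the viscous sublayer created at the wall by a distant source. It is absent from the vorticity bound stated in the arXiv version of \cite{GN1}, but it cannot be omitted. Indeed, for $U=0$ and $\alpha=\lambda=1$ we have $E=d=1$, and formula \eqref{Omapp} below gives
$$
\Delta_\alpha G(1,0)=-(\mu+1)(e^{-1}-e^{-\mu}),\qquad \mu=\sqrt{1+1/\nu}.
$$
This is of order $\nu^{-1/2}$, while the first two terms of \eqref{m3} stay bounded. For the vorticity, the conjecture must therefore be read in the corrected form \eqref{m3}.

The second theorem treats the remaining wave numbers, for which the slow and fast rates are no longer separated. It involves no condition on $E$ or on $U'$.

\begin{theorem}\label{th2}
Assume \eqref{hypU} and let $0<\epsilon_0\le1$. There are $\nu_0,C_0>0$, depending only on $U$ and $\epsilon_0$, with the following property. Suppose that $0<\nu\le\nu_0$, that
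\begin{itemize}
\item[{\rm(C)}] $\Re\lambda\ge0$ and $\nu\alpha^2\ge\epsilon_0$,
\end{itemize}
and that $\theta\in[\frac12,1]$ satisfies
$\sigma:=\nu\inf_z\big((\Re\mu(z))^2-\theta^2\alpha^2\big)\ge\epsilon_0$.
Then $G$ exists and is unique, and
\begin{equation}\label{m5}
|\alpha|\,|G(x,z)|+|\partial_zG(x,z)|\le C_0\,\sigma^{-1}e^{-\theta|\alpha||x-z|}.
\end{equation}
Moreover \eqref{m3} holds with $D$ replaced by $\sigma$, with $E$ and $L$ replaced by $1$, and with $\theta|\alpha|$ in place of $|\alpha|$ in the exponents.
\end{theorem}

From $2(\Re\mu)^2=|\mu|^2+\Re(\mu^2)$ we get, for $\Re\lambda\ge0$,
$$
\sigma\ge\Re\lambda+(1-\theta^2)\nu\alpha^2,\qquad \sigma\ge\frac{d^2}{2d+4\nu\alpha^2}.
$$
By the second inequality, \eqref{GN} holds with $\theta_0=1$ at the endpoint $\zeta=1/2$ when $\Re\lambda\ge0$. The first one yields a bound that is uniform over all wave numbers.

\begin{cor}\label{cor}
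Assume \eqref{hypU} and let $0<\epsilon_0\le1$. There are $\nu_0,C_0>0$ such that, whenever $\nu\le\nu_0$, $\alpha\in\RR\setminus\{0\}$, $\Re\lambda\ge\epsilon_0$ and $|E|\ge C_0\sqrt\nu$,
$$
|\alpha|\,|G(x,z)|+|\partial_zG(x,z)|\le\frac{C_0}{|E|\,\Re\lambda}\,e^{-|\alpha||x-z|}.
$$
\end{cor}

We do not estimate higher derivatives of $G$. For small $\nu\alpha^2$, we also leave aside degenerate critical layers and the critical layers of long waves.

For the proof we write $\OS=\cA\Delta_\alpha-q''$, where $\cA=q-\nu\Delta_\alpha$, and use the Green function of $\cA\Delta_\alpha$ as an approximate Green function. This splitting is classical and is used, for instance, in \cite{GGN,Jia,BCJ}. The error $q''$ is integrable, so the iteration spends no exponential decay on making its integrals converge. This is the source of the exact rates. The error is not small, but its main part is inverted by a regularized Rayleigh equation. The wall is handled by a boundary corrector, as in \cite{CLWZ}, and by a result of Wasow and Romanov on Couette flow. Section \ref{s2} studies the fast and slow modes, Section \ref{s3} the approximate Green function, and Section \ref{s4} the exact one.

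\section{Fast and slow modes}\label{s2}

By complex conjugation we may take $\alpha>0$. We always assume (A), (B) or (C), so that $\Re\mu\ge\alpha$. In cases (A) and (B) we also assume $\nu\alpha^2\le\kappa_0\le\epsilon_0^3$, so that $\gamma\le\epsilon_0$. The constants $c$, $C$, and those implied by $\lesssim$ and $\approx$, depend only on $U$ and $\epsilon_0$. They remain valid when $\kappa_0$ and $\nu_0$ are decreased. Integrals without limits are over $(0,\infty)$.

\subsection{Length scales}

Let $\ell=(\alpha/\nu)^{1/3}$ and $m_*=\inf m$. Then $\alpha=\gamma\ell$ and $m^2=\alpha^2+\ell^2+|q|/\nu$. As $|q|/\nu=|\mu^2-\alpha^2|\le2|\mu|^2$, we have
\begin{equation}\label{sc}
|\mu|^2\le m^2\le3|\mu|^2+\ell^2,\qquad |m'|\lesssim\frac{\ell^3}{m},\qquad
\frac\alpha D\le\ell\le m_*,\qquad \frac\alpha{m_*}\le\eps\le\gamma .
\end{equation}
In cases (A) and (B), moreover, $\nu m^2\approx D$.

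The following lemma is our substitute for the monotonicity of $U$.

\begin{lem}\label{level}
For $k\in\{1,2\}$, $s>1$ and $\tau>0$,
$$
\int|U^{(k)}|\,|q'|\,(|q|+\tau)^{-s}\,dz\le C_s\,\tau^{1-s}.
$$
\end{lem}

\begin{proof}
Let $z_1<\dots<z_n$ belong to one level set of $U$, and put $z_j=\infty$ for $j>n$. By Rolle's theorem, and since $U^{(k)}(\infty)=0$, the function $U^{(k)}$ vanishes somewhere in $[z_j,z_{j+k}]$. Hence $\sum_j|U^{(k)}(z_j)|\le k\|U^{(k+1)}\|_{L^1}$. The area formula for the map $z\mapsto t=\Im q(z)$ then bounds the integral by $C\int_\RR(|t|+\tau)^{-s}dt$.
\end{proof}

In case (B), let $\cC=\{|q|<\epsilon_0\}$. This set is the preimage of an interval by $U$, and it lies in the compact set $\{|U'|\ge\epsilon_0\}$. The profile is strictly monotone on each component $I_j$ of $\cC$, and $U'$ vanishes between any two components. Thus there are at most $\|U''\|_{L^1}/\epsilon_0$ components, and for every nonincreasing function $p\ge0$,
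\begin{equation}\label{intC}
\int_\cC p(|q|)\,dz\lesssim\frac1\alpha\int_0^{\epsilon_0}p(\max(t,d))\,dt .
\end{equation}
In case (A), $\cC$ is empty. In both cases we obtain
\begin{equation}\label{intL}
\int|U''|\,D^{-1}\,dz\lesssim L .
\end{equation}

Let $\cC_0=\{|q|<\gamma\}$ in case (B), and $\cC_0=\emptyset$ in cases (A) and (C). The set $\cC_0$ consists of a bounded number of intervals of length $O(1/\ell)$, on which $m\approx\ell$. Outside $\cC_0$ we have $m\approx|\mu|$; in case (C) this is because $\ell\lesssim\alpha$. Since $\Re\mu\ge|\mu|/\sqrt2$ when $\Re\lambda\ge0$, it follows that
\begin{equation}\label{damp}
\Phi(x,y)\ge c\,\Big|\int_x^ym\Big|-C\qquad\text{in cases (B) and (C).}
\end{equation}

The gap between the fast and the slow rate is measured by
$$
\Psi(x,y)=\exp\Big(-\tfrac12\big(\Phi(x,y)-\alpha|x-y|\big)\Big)\le1,
\qquad e^{-\Phi(x,y)}=\Psi(x,y)^2e^{-\alpha|x-y|}.
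$$
It allows us to move powers of $m$ from one point to another without touching the slow rate.

\begin{lem}\label{weight}
We have $\Re\mu-\alpha\ge m/4$ wherever $m\ge5m_*$. For each $s\in\RR$,
$$
m(y)^s\,\Psi(x,y)\le C_s\,m(x)^s .
$$
\end{lem}

\begin{proof}
As $\Re q$ is constant, $m^2\le m_*^2+|\Im(\mu^2)|\le m_*^2+2m\Re\mu$. Together with $\alpha\le m_*$, this gives the first claim. Let $\Lambda\ge5$. Where $m\ge\Lambda m_*$, we find from \eqref{sc} that $|m'|/m\lesssim\Lambda^{-3}m\lesssim\Lambda^{-3}(\Re\mu-\alpha)$. For $\Lambda$ large, depending on $s$, the derivative of $s\log\max(m,\Lambda m_*)$ is therefore at most $\frac12(\Re\mu-\alpha)$ in modulus. This function differs from $s\log m$ by at most $|s|\log\Lambda$.
\end{proof}

\subsection{Fast modes}

The fast modes are the solutions of $\cA u=0$, that is, of $u''=\mu^2u$.

\begin{prop}\label{fast}
There is a decaying fast mode $w$ with $w(0)=1$ and $|w'(0)|\approx m(0)$, and every bounded fast mode is a multiple of $w$. The Dirichlet Green function $a(x,y)$ of $\cA$ is symmetric, and for $j,k\in\{0,1\}$ and $x\ne y$,
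\begin{equation}\label{ba}
|\partial_x^k\partial_y^ja(x,y)|\lesssim\nu^{-1}m(x)^{k-1/2}m(y)^{j-1/2}e^{-\Phi(x,y)} .
\end{equation}
Moreover $w(y)=\nu\,\partial_xa(0,y)$, so that $|w(y)|\lesssim(m(0)/m(y))^{1/2}e^{-\Phi(0,y)}$.
\end{prop}

\begin{proof}
By Levinson's theorem \cite[Ch.~3, Thm.~8.1]{CL}, there is an exponentially decaying solution $w$ with $w'/w\to-\mu(\infty)$. Let $v$ be a nontrivial solution with $v(0)v'(0)=0$. Then
\begin{equation}\label{energy}
v'\bar v(z)=\int_0^z\big(|v'|^2+\mu^2|v|^2\big),\qquad
-w'\bar w(z)=\int_z^\infty\big(|w'|^2+\mu^2|w|^2\big).
\end{equation}
The real part of $\mu^2$ is constant. If it is nonnegative, put $\omega=1$. Otherwise $\Im(\mu^2)$ never vanishes, because $\Re\mu>0$, and we put $\omega=\pm i$ according to its sign. In both cases $1$ and $\mu^2(z)$ lie in the half plane $\{s:\Re(\bar\omega s)\ge0\}$, and $\Re(\bar\omega\mu)\ge|\mu|/\sqrt2$. By \eqref{energy}, the numbers $v'\bar v$ and $-w'\bar w$ vanish or make an angle at most $3\pi/4$ with $\mu$. Hence
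\begin{equation}\label{cone}
|\mu v+v'|\gtrsim|\mu v|+|v'|,\qquad|\mu w-w'|\gtrsim|\mu w|+|w'| .
\end{equation}
For a fast mode $u$ let $n_u=m^{1/2}|u|+m^{-1/2}|u'|$. We claim that
\begin{equation}\label{size}
n_v(z)\approx n_v(0)\,e^{\Phi(0,z)},\qquad n_w(z)\approx n_w(0)\,e^{-\Phi(0,z)} .
\end{equation}
Across an interval of $\cC_0$, both $n_u$ and $e^{\Phi(0,\cdot)}$ change by a bounded factor, by Gronwall's lemma. On an interval outside $\cC_0$, set
$$
v_\pm=\mu^{1/2}v\pm\mu^{-1/2}v',\qquad t=v_-/v_+,\qquad \eta=\frac{\mu'}{2\mu}=\frac{q'}{4\nu\mu^2}.
$$
By \eqref{cone}, $|v_+|\approx n_v$ and $|t|\lesssim1$. From $v_\pm'=\pm\mu v_\pm+\eta v_\mp$ we get $t'=-2\mu t+\eta(1-t^2)$, and then
$$
\frac{v_+'}{v_+}-\mu=\eta t=-\Big(\frac{\eta t}{2\mu}\Big)'+\Big(\frac\eta{2\mu}\Big)'t+\frac{\eta^2}{2\mu}(1-t^2).
$$
Here $|\eta/\mu|\lesssim\ell^3/m^3\le1$, and
$$
|(\eta/\mu)'|+|\eta^2/\mu|\lesssim|U''|+\nu^{1/2}|q'|^2D^{-5/2}.
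$$
This is the usual error term of the Liouville-Green approximation \cite{Olver}; thanks to \eqref{cone} it does not have to be small. By Lemma \ref{level} its integral is at most $C(1+\nu^{1/2}\alpha\gamma^{-3/2})=2C$. This proves \eqref{size} for $v$. For $w$, use $w_-$ and $t=w_+/w_-$ in the same way. In particular $v$ is unbounded, since a bounded fast mode has a bounded derivative.

The Wronskian $W=w(v'+\mu v)-v(w'+\mu w)$ is constant. At infinity $w'+\mu w=o(w)$, so \eqref{cone} and \eqref{size} give $|W|\gtrsim n_v(0)n_w(0)$. Choosing first $v(0)=0$ and then $v'(0)=0$, we obtain
$$
m(0)^{1/2}|w(0)|\approx n_w(0)\approx m(0)^{-1/2}|w'(0)| .
$$
We may thus normalize $w(0)=1$. With $v(0)=0$ and $v'(0)=1$ we have $a(x,y)=\nu^{-1}v(\min(x,y))\,w(\max(x,y))$, and \eqref{ba} follows from \eqref{size}.
\end{proof}

In case (B) with $\kappa_0$ small, \eqref{damp} and $\alpha\le\gamma m$ give $\int m(y)\Psi(x,y)\,dy\lesssim1$. We use one factor $\Psi$ of \eqref{ba} in this way, and the other in Lemma \ref{weight}. For $k\in\{0,1\}$ and $s\in\{-1,0\}$, the result is
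\begin{equation}\label{conv}
\int|\partial_x^ka(x,y)|\,m(y)^se^{-\alpha|y-z|}\,dy\lesssim\frac{m(x)^{k+s}}{D(x)}\,e^{-\alpha|x-z|}
\qquad\text{in case (B).}
\end{equation}

\subsection{Slow modes}

In this subsection we assume (A) or (B). We first construct an approximate solution $\rho$ of $q\rho-\nu\rho''=1$, whose residual we call
$$
r=q\rho-\nu\rho''-1 .
$$
Outside $\cC$ we take $\rho=1/q$. Inside $\cC$ we use the classical critical layer profile, which is a Scorer function \cite{Olver}:
$$
H(s)=\int_0^\infty e^{-st-t^3/3}\,dt,\qquad sH+H''=1 .
$$
Integration by parts gives $|H^{(k)}(s)|\le C_k(1+|s|)^{-k-1}$ for $\Re s\ge0$. Let $z_j$ minimize $|q|$ on $\bar I_j$, and set
$$
\gamma_j=\gamma|U'(z_j)|^{2/3}\approx\gamma,\qquad F_j(s)=\gamma_j^{-1}H(s/\gamma_j).
$$
Let $\chi=\chi_0(|q|/\epsilon_0)$, where $\chi_0$ is a fixed smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. We define
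\begin{equation}\label{defrho}
\rho=\frac{1-\chi}{q}+\chi F_j(q)\quad\text{on }I_j,\qquad \rho=\frac1q\quad\text{outside }\cC .
\end{equation}
Since $|F_j^{(k)}(q)|\lesssim D^{-k-1}$, in both cases we have
\begin{equation}\label{brho}
|\rho|\lesssim1/D,\qquad|\rho'|\lesssim\alpha/D^2\le m_*/D .
\end{equation}

\begin{lem}\label{resid}
In case {\rm(B)}, $|r|+\nu\alpha|\rho'|\lesssim\nu\alpha^2/D^2\lesssim\alpha/m$.
\end{lem}

\begin{proof}
Recall that $\alpha\ge\epsilon_0$, and note that $sF_j+\gamma_j^3F_j''=1$. Where $|q|\ge\epsilon_0/2$, both $q\rho-1=-\chi\gamma_j^3F_j''(q)$ and $\nu\rho''$ are $O(\nu\alpha^2/D^2)$. Where $|q|<\epsilon_0/2$,
$$
r=\nu\alpha^2\big(U'(z)^2-U'(z_j)^2\big)F_j''(q)-\nu q''F_j'(q).
$$
As $\alpha|z-z_j|\lesssim|q(z)-q(z_j)|\le2|q(z)|$, this is $O(\nu\alpha/D^2)$. The bound on $\rho'$ is \eqref{brho}, and the last inequality follows from $\sqrt\nu\,\alpha\le D^{3/2}$.
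\end{proof}

The slow modes are the solutions of the regularized Rayleigh equation $\Delta_\alpha\phi=V_\nu\phi$, where $V_\nu=q''\rho$ replaces $V=q''/q$. Let $E_\nu$ be the Evans function of this equation, and $h_\nu$ the Dirichlet Green function of $-\Delta_\alpha+V_\nu$. The products $Eh$ and $E_\nu h_\nu$ make sense even when the Evans functions vanish, by \eqref{Eh} below.

\begin{prop}\label{slow}
We have $|E|\lesssim1$, $|E_\nu-E|\lesssim\eps L$, and
$$
|Eh|+|E_\nu h_\nu|\lesssim\alpha^{-1}e^{-\alpha|x-z|},\qquad
|E_\nu h_\nu-Eh|\lesssim\eps L\,\alpha^{-1}e^{-\alpha|x-z|}.
$$
There is $\alpha_0$, depending only on $U$ and $\epsilon_0$, such that $|E|\ge1/2$ for $\alpha\ge\alpha_0$.
\end{prop}

\begin{proof}
The $L^1$ norm of $V$ may blow up as $d\to0$. We therefore use a quasi-derivative, as is done for singular Sturm-Liouville operators in \cite{SS}. If $V=R'+S$ and $Y=(\phi,(\phi'-R\phi)/\alpha)$, the equation $\Delta_\alpha\phi=V\phi$ becomes
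$$
Y'=\alpha\begin{pmatrix}0&1\\1&0\end{pmatrix}Y+BY,\qquad
B=\begin{pmatrix}R&0\\(S-R^2)/\alpha&-R\end{pmatrix}.
$$
Let $b=\chi U''/U'$ on $\cC$ and $b=0$ elsewhere, so that $|b|\lesssim1$ and $|b'|\lesssim\alpha$. We choose
$$
R=b\log q,\qquad S=(1-\chi)V-b'\log q .
$$
In case (A) this means $R=0$ and $S=V$. Then
$$
|B|\lesssim\frac{|U''|}{|q|+\epsilon_0}+\mathbf 1_\cC\,(1+|\log q|^2).
$$
By \eqref{intC} the last term has integral $O(1/\alpha)$, so $\|B\|_{L^1}\lesssim1$. For any $\tau>0$, the Cauchy-Schwarz inequality and Lemma \ref{level} also give
$$
\int\frac{|U''|}{|q|+\epsilon_0}\lesssim\int_{\{|U'|\le\tau\}}|U''|+(\alpha\tau)^{-1/2}.
$$
The first term on the right tends to $0$ with $\tau$, because $U''=0$ almost everywhere on $\{U'=0\}$. Hence $\|B\|_{L^1}\to0$ as $\alpha\to\infty$, uniformly in $\lambda$.

We turn to $V_\nu$. For $\Re s>0$ let $K(s)=\int_0^\infty H''(s+t)(s+t)^{-1}dt$. Then
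$$
K'(s)=H(s)-1/s,\qquad|K(s)|\lesssim\int_{|s|}^\infty\frac{dt}{t(1+t)^3}.
$$
On $I_j$ we have $V_\nu-V=b\,\partial_z[K(q/\gamma_j)]$. We thus take $R_\nu=R+bK(q/\gamma_j)$ and $S_\nu=S-b'K(q/\gamma_j)$, and call $B_\nu$ the corresponding matrix. It equals $B$ outside $\cC$. On $\cC$ we have $|\log q|\lesssim L+\log(1+\gamma/|q|)$, whence
$$
|B_\nu-B|\lesssim|K|\,(1+|K|+|\log q|)\lesssim L\min\big((\gamma/|q|)^{1/2},(\gamma/|q|)^3\big).
$$
By \eqref{intC}, $\|B_\nu-B\|_{L^1}\lesssim L\gamma^3/d_\nu^2\le\eps L\lesssim1$.

Let $Y_-$ be the solution with $e^{\alpha z}Y_-\to(1,-1)$ at infinity, and $Y_+$ the solution with $Y_+(0)=(0,1)$. The propagator for $B=0$ has norm $e^{\alpha|z-y|}$. Therefore $e^{\mp\alpha z}Y_\pm$ solve Volterra equations whose kernels are bounded by $|B|$. By Gronwall's lemma these two functions are bounded, and they change by $O(\|B_\nu-B\|_{L^1})$ when $B$ is replaced by $B_\nu$. Likewise $|Y_-(0)-(1,-1)|\lesssim\|B\|_{L^1}$. If $\varphi_\pm$ is the first component of $Y_\pm$, then
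\begin{equation}\label{Eh}
E=\varphi_-(0),\qquad E\,h(x,z)=\alpha^{-1}\varphi_+(\min(x,z))\,\varphi_-(\max(x,z)),
\end{equation}
and similarly for $E_\nu$ and $h_\nu$. All the claims follow.
\end{proof}

\section{Approximate Green function}\label{s3}

Let $g(y,z)=(2\alpha)^{-1}(e^{-\alpha|y-z|}-e^{-\alpha(y+z)})$ be the Dirichlet Green function of $-\Delta_\alpha$. We define
\begin{align*}
N(x,z)&=\int a(x,y)g(y,z)\,dy,&\beta(x)&=\int a(x,y)e^{-\alpha y}\,dy,\\
\psi(z)&=\int w(y)g(y,z)\,dy,&J&=\int w(y)e^{-\alpha y}\,dy .
\end{align*}
By Proposition \ref{fast}, $\psi(z)=\nu\,\partial_xN(0,z)$ and $J=\nu\beta'(0)$. We shall see that $J\ne0$, and we set
\begin{equation}\label{Gapp}
G^{app}(x,z)=-N(x,z)+J^{-1}\beta(x)\psi(z).
\end{equation}
Then
\begin{equation}\label{Omapp}
\Delta_\alpha G^{app}(x,z)=a(x,z)-J^{-1}\beta(x)w(z),
\end{equation}
so that $\cA\Delta_\alpha G^{app}(x,\cdot)=\delta_x$. Both boundary conditions hold at $z=0$, since $g(y,0)=0$ and $\partial_zg(y,0)=e^{-\alpha y}$.

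\subsection{Interior part}

Assume (A) or (B). We have the identity
$$
f=\cA(\rho f)+\nu\rho\,\Delta_\alpha f+2\nu\rho'f'-rf .
$$
We apply it to $f=g(\cdot,z)$ and to $f=e^{-\alpha\,\cdot}$, and integrate against $a(x,\cdot)$. This gives
\begin{align}
N_1(x,z):=N(x,z)-\rho(x)g(x,z)&=-\nu\rho(z)a(x,z)+\cI[g(\cdot,z)](x),\label{N1}\\
\beta(x)-\rho(x)e^{-\alpha x}&=-\rho(0)w(x)+\cI[e^{-\alpha\,\cdot}](x),\label{beta}
\end{align}
where, with $f'$ denoting the pointwise derivative,
$$
\cI[f](x)=\int a(x,y)\,(2\nu\rho'f'-rf)(y)\,dy .
$$

\begin{lem}\label{lemI}
Let $z\ge0$. Suppose that $f''=\alpha^2f$ and $|f|+|f'|/\alpha\lesssim e^{-\alpha|y-z|}$ for $y\ne z$, a jump at $y=z$ being allowed. Then, for $k\in\{0,1\}$,
$$
|\partial_x^k\cI[f](x)|\lesssim\alpha P,\qquad\text{where}\quad P=\frac{m(x)^{k-1}}{D(x)}\,e^{-\alpha|x-z|}.
$$
\end{lem}

\begin{proof}
In case (B) this follows from Lemma \ref{resid} and \eqref{conv}.

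In case (A) the fast modes may oscillate with little damping, so we integrate by parts. Let $u(y)=\partial_x^ka(x,y)$. By \eqref{ba} and Lemma \ref{weight},
$$
\big(|u(y)|+|u'(y)|/m(y)\big)\,e^{-\alpha|y-z|}\lesssim P\,m(y)^2 .
$$
Here $\rho=1/q$, $r=-\nu\rho''$ and $D\approx|q|+\epsilon_0$. By Lemma \ref{level},
$$
\int|urf|\lesssim P\int D|\rho''|\lesssim P\int\Big(\frac{|q''|}D+\frac{|q'|^2}{D^2}\Big)\lesssim\alpha P .
$$
Next let $Z=f'u'-\alpha^2fu$. For $y\notin\{x,z\}$ we have $Z'=\nu^{-1}qf'u$. Thus
$$
2\nu\rho'f'u=2\nu^2\rho\rho'Z',\qquad \nu^2|Z|\lesssim\alpha P\,\nu^2m^3\approx\alpha P\sqrt\nu\,D^{3/2}.
$$
We integrate by parts on the intervals delimited by $0$, $x$ and $z$. The boundary terms are $O(\alpha P\sqrt\nu\,\alpha D^{-3/2})$. The remaining integral is bounded by
$$
C\alpha P\sqrt\nu\int\Big(\frac{|q''|}{D^{3/2}}+\frac{|q'|^2}{D^{5/2}}\Big)\lesssim\alpha P\sqrt\nu\,\alpha ,
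$$
again by Lemma \ref{level}. As $\sqrt\nu\,\alpha\le1$ and $D\ge\epsilon_0$, the lemma is proved.
\end{proof}

The lemma applies to $\alpha g(\cdot,z)$, to $\partial_zg(\cdot,z)$ and, with $z=0$, to $e^{-\alpha\,\cdot}$. The jump of $\partial_yg$ at $y=z$ gives
$$
\partial_z\cI[g(\cdot,z)](x)=2\nu\rho'(z)a(x,z)+\cI[\partial_zg(\cdot,z)](x).
$$
Using \eqref{ba}, \eqref{brho} and Lemma \ref{weight} for the other terms of \eqref{N1} and \eqref{beta}, we get, for $j,k\in\{0,1\}$ and $x\neq z$,
\begin{equation}\label{bN}
|\partial_x^k\partial_z^jN_1(x,z)|\lesssim\frac{m(x)^{k+j-1}}{D(x)}\,e^{-\alpha|x-z|},
\qquad|\beta^{(k)}(x)|\lesssim\frac{m(0)^k}{D(x)}\,e^{-\alpha x}.
\end{equation}
Since $\psi(z)=\nu\rho(0)e^{-\alpha z}+\nu\,\partial_xN_1(0,z)$, we also have
\begin{equation}\label{bpsi}
|\psi^{(j)}(z)|\lesssim m(0)^{j-2}e^{-\alpha z}.
\end{equation}

\subsection{Boundary condition}

To bound $J$ from below we need one fact about the function $A_0(s)=\int_{e^{i\pi/6}s}^\infty Ai(t)\,dt$. It goes back to Wasow \cite{Wasow} and Romanov \cite{Romanov}; see \cite[Lemma 8.1]{CLWZ}. It states that
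\begin{equation}\label{Rom}
A_0(s)\ne0\quad\text{and}\quad\Re\frac{A_0'(s)}{A_0(s)}\le-\frac13\qquad\text{for }\Im s\le0 .
\end{equation}

\begin{prop}\label{wall}
In each of the cases {\rm(A)}, {\rm(B)} and {\rm(C)}, we have $|J|\gtrsim1/m(0)$, provided $\nu_0$ and $\kappa_0$ are small enough.
\end{prop}

\begin{proof}
Write $m_0=m(0)$. In case (A), \eqref{beta} and Lemma \ref{lemI} give
$$
J=\nu\beta'(0)=-\frac{\nu}{q(0)}\big(w'(0)+O(\alpha)\big).
$$
This suffices, because $|w'(0)|\approx m_0$, $\alpha\le\gamma m_0$ and $|q(0)|\approx\nu m_0^2$.

In cases (B) and (C), suppose that $m_0J\to0$ along a sequence of parameters with $\nu\to0$. Then $m_0\ge\max(\ell,\alpha)\to\infty$. The function $\tilde w(t)=w(t/m_0)$ solves
$$
\tilde w''=\Big[\frac{\mu(0)^2}{m_0^2}+i\,\frac{\ell^3}{m_0^3}\,m_0\big(U(t/m_0)-U(0)\big)\Big]\tilde w,
\qquad\tilde w(0)=1,\quad|\tilde w'(0)|\lesssim1 .
$$
Along a subsequence, $\alpha/m_0\to\alpha_\infty\ge0$, and the bracket converges locally uniformly to $p_0+i\xi t$, with $\Re p_0\ge0$ and $\xi\in\RR$. We may also assume that $\tilde w$ converges locally uniformly to a solution $w_\infty$ of the limit equation.

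Proposition \ref{fast}, Lemma \ref{weight} and \eqref{damp} give $m_0|w(y)|\lesssim m(y)\exp(-c\int_0^ym)$. By \eqref{sc}, $|(1/m)'|\lesssim1$, so $\int_0^{T/m_0}m\gtrsim\log(1+T)$. Therefore $\int_T^\infty|\tilde w|\,dt\lesssim(1+T)^{-c}$ along the whole sequence. It follows that $w_\infty\in L^1$ and
\begin{equation}\label{zero}
\int e^{-\alpha_\infty t}w_\infty(t)\,dt=\lim m_0J=0 .
\end{equation}

If $\xi=0$, then $w_\infty=e^{-\sqrt{p_0}\,t}$ with $\Re\sqrt{p_0}>0$, which contradicts \eqref{zero}. If $\xi\neq0$, we reduce to $\xi=1$ by a dilation and, if necessary, a conjugation. Then $w_\infty$ is a nonzero multiple of $A_0'(s_0+t)$, where $s_0=-ip_0$ satisfies $\Im s_0\le0$. We conclude as for Couette flow. By \eqref{Rom}, $|A_0(s_0+t)|\le e^{-t/3}|A_0(s_0)|$, and so
\begin{align*}
\Big|\int e^{-\alpha_\infty t}A_0'(s_0+t)\,dt\Big|
&=\Big|A_0(s_0)-\alpha_\infty\int e^{-\alpha_\infty t}A_0(s_0+t)\,dt\Big|\\
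&\ge\frac{|A_0(s_0)|}{1+3\alpha_\infty}>0 .
\end{align*}
This again contradicts \eqref{zero}.
\end{proof}

\subsection{First case: small $\nu\alpha^2$}

In cases (A) and (B), we insert \eqref{bN}, \eqref{bpsi} and Proposition \ref{wall} into \eqref{Gapp}. Recalling that $1/m_*\le\eps/\alpha$, we find
\begin{equation}\label{G1}
G^{app}(x,z)=-\rho(x)g(x,z)+G_1(x,z),\qquad|G_1(x,z)|\lesssim\frac{\eps}{\alpha D(x)}\,e^{-\alpha|x-z|}.
\end{equation}
In the same way, $|\partial_xG_1|+|\partial_zG_1|\lesssim e^{-\alpha|x-z|}/D(x)$. With \eqref{brho}, this gives
\begin{equation}\label{dGapp}
|\partial_zG^{app}|+\min(1,D(x))\,|\partial_xG^{app}|\lesssim\frac{e^{-\alpha|x-z|}}{D(x)} .
\end{equation}

\subsection{Second case: large $\alpha$}

\begin{prop}\label{large}
Under the assumptions of Theorem \ref{th2},
\begin{equation}\label{aC}
\int|a(x,y)|\,e^{\theta\alpha|x-y|}\,dy\lesssim\frac1\sigma,\qquad|\beta(x)|\lesssim\frac{e^{-\theta\alpha x}}\sigma,
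\end{equation}
and $\alpha|G^{app}|+|\partial_zG^{app}|\lesssim\sigma^{-1}e^{-\theta\alpha|x-z|}$.
\end{prop}

\begin{proof}
By the definition of $\sigma$, $1/(\nu m)\le2\sigma^{-1}(\Re\mu-\theta\alpha)$. With \eqref{ba} and Lemma \ref{weight}, this gives, for $k\in\{0,1\}$,
$$
|\partial_x^ka(x,y)|\,e^{\theta\alpha|x-y|}\lesssim\frac{m(x)^k}\sigma\,(\Re\mu(y)-\theta\alpha)
\exp\Big(-\frac12\Big|\int_x^y(\Re\mu-\theta\alpha)\Big|\Big).
$$
Integrating in $y$, we obtain \eqref{aC} and $\int|w|e^{\theta\alpha y}dy\lesssim\nu m(0)/\sigma$. As $\alpha|g|+|\partial_zg|\le2e^{-\alpha|y-z|}$, the term $N$ of \eqref{Gapp} obeys the required bound.

From \eqref{ba}, Lemma \ref{weight} and \eqref{damp} we also have $\int|a(x,y)|dy\lesssim1/(\nu m(x)^2)$ and $\int|w|\lesssim1/m(0)$. Therefore
$$
|\beta(x)|\lesssim\min\Big(\frac{e^{-\theta\alpha x}}\sigma,\frac1{\nu m(x)^2}\Big),\qquad
\frac{\alpha|\psi(z)|+|\psi'(z)|}{|J|}\lesssim\min\Big(1,\frac{\nu m(0)^2}\sigma e^{-\theta\alpha z}\Big).
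$$
If $x\ge z$, we multiply the first entries of the two minima. If $x<z$, we multiply the second entries and use $m(0)^2/m(x)^2\lesssim1+\ell x\lesssim e^{\theta\alpha x}$, which holds since $\ell\lesssim\alpha$ and $\theta\ge1/2$.
\end{proof}

\section{Exact Green function}\label{s4}

Since $\OS=\cA\Delta_\alpha-q''$, a solution of
\begin{equation}\label{fix}
G(x,\cdot)=G^{app}(x,\cdot)+\cT G(x,\cdot),\qquad
\cT\phi(z)=\int G^{app}(y,z)\,q''(y)\phi(y)\,dy,
\end{equation}
which decays at infinity is a Green function of \eqref{OS}.

Uniqueness follows as soon as $I-\cT$ is injective on $L^\infty$. Indeed, let $\phi$ solve \eqref{OS} with $f=0$. The equation has bounded coefficients, so $\phi$ has bounded derivatives. The function $u=\phi-\cT\phi$ satisfies $u(0)=u'(0)=0$, and $\Delta_\alpha u$ is a bounded fast mode, say $c_1w$. Then $c_1J=\int e^{-\alpha y}\Delta_\alpha u\,dy=0$. Hence $u=0$, and so $\phi=0$.

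For fixed $x$, write $\Omega=\Delta_\alpha G(x,\cdot)$. By \eqref{Omapp} and \eqref{fix},
\begin{equation}\label{Om}
\Omega(z)=a(x,z)+\Theta(z)+\Omega(0)w(z),
\end{equation}
where
\begin{align*}
\Theta(z)&=\int a(z,y)\,q''(y)G(x,y)\,dy,\\
\Omega(0)&=-\frac1J\Big(\beta(x)+\int\beta(y)\,q''(y)G(x,y)\,dy\Big).
\end{align*}

\subsection{Stream function in cases (A) and (B)}

We first note that $\eps L^2/|E|$ can be made as small as we wish. For $\alpha\le\alpha_0$ this follows from \eqref{hypE}, by taking $C_0$ large. For $\alpha\ge\alpha_0$ we have $|E|\ge1/2$ and $\eps L^2\le\gamma\log^2(e+1/\gamma)$, and we take $\kappa_0$ small. Proposition \ref{slow} then gives $|E_\nu|\ge|E|/2$ and
\begin{equation}\label{bh}
|h_\nu|\lesssim\frac{e^{-\alpha|x-z|}}{\alpha|E|},\qquad|h_\nu-h|\lesssim\frac{\eps L\,e^{-\alpha|x-z|}}{\alpha|E|^2}.
\end{equation}

Let $X_x$ be the weighted $L^\infty$ space with norm $\|\phi\|_x=\sup_ze^{\alpha|x-z|}|\phi(z)|$. By the triangle inequality, an integral operator whose kernel is bounded by $p(y)e^{-\alpha|y-z|}$ has norm at most $\|p\|_{L^1}$, both on $X_x$ and on $L^\infty$. The operator bounds below hold on both spaces.

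Following \eqref{G1}, we split $\cT=-\cT_0+\cT_1$, where $\cT_0$ has kernel $g(y,z)V_\nu(y)$ and $\cT_1$ has kernel $G_1(y,z)q''(y)$. The resolvent identity gives
$$
(I+\cT_0)^{-1}\phi=\phi-\int h_\nu(y,\cdot)V_\nu(y)\phi(y)\,dy,\qquad(I+\cT_0)h_\nu(x,\cdot)=g(x,\cdot).
$$
By \eqref{intL}, \eqref{brho}, \eqref{G1} and \eqref{bh},
$$
\|(I+\cT_0)^{-1}\|\lesssim L/|E|,\qquad\|\cT_1\|\lesssim\eps L .
$$
The product of these two norms is small. Hence $I-\cT$ is invertible, with $\|(I-\cT)^{-1}\|\lesssim L/|E|$, and $G$ exists and is unique. Moreover
$$
(I-\cT)\big[G(x,\cdot)+\rho(x)h_\nu(x,\cdot)\big]=G_1(x,\cdot)-\rho(x)\,\cT_1h_\nu(x,\cdot),
$$
and the right hand side has $X_x$ norm at most $C\eps L/(\alpha|E|D(x))$. Thus
$$
\|G(x,\cdot)+\rho(x)h_\nu(x,\cdot)\|_x\lesssim\frac{\eps L^2}{|E|^2\alpha D(x)} .
$$
Together with \eqref{bh} and $\eps L^2\le|E|$, this proves \eqref{m4} and \eqref{m1}.

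To bound $\partial_zG$, we differentiate \eqref{fix} in $z$ and use \eqref{dGapp}, \eqref{m1} and \eqref{intL}. For $\partial_xG$, we write $G=G^{app}+(I-\cT)^{-1}\cT G^{app}$. By dominated convergence, $x\mapsto\cT G^{app}(x,\cdot)$ is differentiable with values in $L^\infty$. Hence $\partial_xG=(I-\cT)^{-1}\partial_xG^{app}$, and \eqref{dGapp} completes the proof of \eqref{m2}.

\subsection{Vorticity in cases (A) and (B)}

Fix $x$ and let $M=1/(|E|D(x))$, so that $|q''G|\lesssim M|U''(y)|e^{-\alpha|x-y|}$. By \eqref{bN}, \eqref{intL} and Proposition \ref{wall},
$$
|\Omega(0)|\lesssim LM\,m(0)\,e^{-\alpha x}.
$$
In view of Proposition \ref{fast}, the first and last terms of \eqref{Om} are bounded by the first and last terms of \eqref{m3}. In case (B), \eqref{conv} gives $|\Theta(z)|\lesssim Me^{-\alpha|x-z|}/D(z)$, and \eqref{m3} follows.

In case (A) we integrate by parts once more. With primes denoting derivatives in $y$, we have
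$$
q''G=\cA(VG)+\nu\big(V\Omega+V'G'+(V'G)'\big)
$$
in the sense of distributions. As $G$ vanishes at $y=0$, writing $a=a(z,y)$ we obtain
\begin{equation}\label{Th}
\Theta(z)=V(z)G(x,z)+\nu\int V'\,(aG'-a'G)\,dy+\nu\int aV\Omega\,dy .
\end{equation}
The first term is $O(Me^{-\alpha|x-z|}/D(z))$.

For the second term we use \eqref{m1}, \eqref{m2} with $L\lesssim1$, \eqref{ba} and Lemma \ref{weight}. They bound it by $CMe^{-\alpha|x-z|}/D(z)$ times
$$
\frac1\alpha\int D\,|V'|\,\Psi(y,z)\,dy\lesssim\int\Big(|U'''|+\frac{|U''||q'|}D\Big)\Psi(y,z)\,dy .
$$
This integral is bounded. Indeed, where $m\le5m_*$ we have $D\approx d_\nu$, so $1/D\lesssim d_\nu(|q|+d_\nu)^{-2}$, and Lemma \ref{level} applies with $k=s=2$. Where $m\ge5m_*$ we have $|q'|/D\lesssim m\le4(\Re\mu-\alpha)$, and $\int(\Re\mu-\alpha)\Psi\,dy\le4$.

It remains to absorb the third term of \eqref{Th}. Let $\mathcal W(z)$ be the right hand side of \eqref{m3} with $C_0=1$, and let $Q=\sup_z|\Omega(z)|/\mathcal W(z)$. This number is finite, since \eqref{Om} and $q''\in L^1$ show that $\Omega\in X_x$. We have
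$$
\nu|a(z,y)|\,\mathcal W(y)\lesssim\mathcal W(z)/m(y).
$$
For the first and last terms of $\mathcal W$ this is the triangle inequality for $\Phi$, and for the middle term it is Lemma \ref{weight}. Since $\int|V|/m\lesssim\alpha/m_*\le\gamma$, we arrive at $Q\le C+C\gamma Q$. For small $\kappa_0$ this gives \eqref{m3}, and Theorem \ref{th1} is proved. \qed

\subsection{Large wave numbers}

We now prove Theorem \ref{th2}. By Proposition \ref{large} and $\sigma\ge\epsilon_0$, the kernel of $\cT$ is bounded by $C_1|U''(y)|e^{-\theta\alpha|y-z|}$. Since $\alpha\ge(\epsilon_0/\nu_0)^{1/2}$ is large and $U''$ is bounded, $\cT$ is a contraction on $L^\infty$. To keep the full rate $\theta\alpha$ we use the weight
$$
W_x(z)=\exp\Big(-\theta\alpha|x-z|+\Lambda\Big|\int_x^z|U''|\Big|\Big),\qquad\Lambda=4C_1,
$$
which is comparable to $e^{-\theta\alpha|x-z|}$. Consider
$$
\frac1{W_x(z)}\int|U''(y)|\,e^{-\theta\alpha|y-z|}\,W_x(y)\,dy .
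$$
For $y$ between $x$ and $z$, the normalized integrand equals $|U''(y)|\exp(-\Lambda|\int_y^z|U''||)$, which contributes at most $1/\Lambda$. For $y$ at distance $t$ from this segment, it is at most $\|U''\|_\infty\exp(-(2\theta\alpha-\Lambda\|U''\|_\infty)t)$, which contributes $O(1/\alpha)$.

For small $\nu_0$, the operator $\cT$ thus has norm at most $1/2$ for the norm $\sup|\phi|/W_x$. This gives the bound on $G$ in \eqref{m5}. The bound on $\partial_zG$ follows by differentiating \eqref{fix}, since $U''\in L^1$. Finally, \eqref{aC} and Proposition \ref{wall} yield
$$
|\Theta(z)|\lesssim\sigma^{-2}e^{-\theta\alpha|x-z|},\qquad|\Omega(0)|\lesssim\sigma^{-1}m(0)\,e^{-\theta\alpha x},
$$
and the vorticity bound follows from \eqref{Om}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For $\nu\alpha^2\le\kappa_0$, apply Theorem \ref{th1} in case (A), noting that $D\ge\Re\lambda$. For $\nu\alpha^2\ge\kappa_0$, apply Theorem \ref{th2} with $\theta=1$ and with $\kappa_0$ in place of $\epsilon_0$, noting that $\sigma\ge\Re\lambda$. In the latter range we still have $|E|\lesssim1$, by the Volterra argument of Proposition \ref{slow} with $R=0$, which does not involve $\nu$.
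\end{proof}

\begin{thebibliography}{99}

\bibitem{AH1} Y. Almog and B. Helffer. On the stability of laminar flows between plates. \emph{Arch. Ration. Mech. Anal.} 241 (2021). arXiv:1908.06328.

\bibitem{AH2} Y. Almog and B. Helffer. Stability of laminar monotone shear flows in a channel for high Reynolds number. arXiv:2507.19106.

\bibitem{BCJ} R. Beekie, S. Chen and H. Jia. Uniform vorticity depletion and inviscid damping for periodic shear flows in the high Reynolds number regime. arXiv:2403.13104.

\bibitem{BG} D. Bian and E. Grenier. Asymptotic behaviour of solutions of linearized Navier Stokes equations in the long waves regime. arXiv:2312.16938.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang. Transition threshold for the 2-D Couette flow in a finite channel. \emph{Arch. Ration. Mech. Anal.} 238 (2020). arXiv:1808.08736.

\bibitem{CWZ} Q. Chen, D. Wei and Z. Zhang. Linear inviscid damping and enhanced dissipation for monotone shear flows. \emph{Comm. Math. Phys.} 400 (2023).

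\bibitem{CL} E. A. Coddington and N. Levinson. \emph{Theory of Ordinary Differential Equations}. McGraw-Hill, 1955.

\bibitem{DR} P. G. Drazin and W. H. Reid. \emph{Hydrodynamic Stability}. Cambridge University Press, second edition, 2004.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi. Gevrey stability of Prandtl expansions for 2-dimensional Navier-Stokes flows. \emph{Duke Math. J.} 167 (2018).

\bibitem{GGN} E. Grenier, Y. Guo and T. T. Nguyen. Spectral instability of characteristic boundary layer flows. \emph{Duke Math. J.} 165 (2016). arXiv:1406.3862.

\bibitem{GN1} E. Grenier and T. T. Nguyen. Green function of Orr Sommerfeld equations away from critical layers. \emph{SIAM J. Math. Anal.} 51 (2019). arXiv:1702.07924.

\bibitem{GN2} E. Grenier and T. T. Nguyen. Sharp bounds for the resolvent of linearized Navier Stokes equations in the half space around a shear profile. arXiv:1703.00881.

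\bibitem{GN3} E. Grenier and T. T. Nguyen. Green function for linearized Navier-Stokes around a boundary layer profile: near critical layers. arXiv:1705.05323.

\bibitem{GN4} E. Grenier and T. T. Nguyen. Green function for linearized Navier-Stokes around a boundary shear layer profile for long wavelengths. arXiv:1910.03988.

\bibitem{Jia} H. Jia. Uniform linear inviscid damping and enhanced dissipation near monotonic shear flows in high Reynolds number regime (I): the whole space case. arXiv:2207.10987.

\bibitem{Olver} F. W. J. Olver. \emph{Asymptotics and Special Functions}. Academic Press, 1974.

\bibitem{QR} L. Quarisa and J. L. Rodrigo. The adjoint Rayleigh and Orr-Sommerfeld equations: Green function and eigenmodes. arXiv:2304.08696.

\bibitem{Romanov} V. A. Romanov. Stability of plane-parallel Couette flow. \emph{Funct. Anal. Appl.} 7 (1973).

\bibitem{SS} A. M. Savchuk and A. A. Shkalikov. Sturm-Liouville operators with singular potentials. \emph{Math. Notes} 66 (1999).

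\bibitem{Wasow} W. Wasow. On small disturbances of plane Couette flow. \emph{J. Res. Nat. Bur. Standards} 51 (1953).

\end{thebibliography}

\end{document}
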